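\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\title{Least translation lengths on curve complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of the least pseudo-Anosov translation length on the curve complex of a surface of genus $g\geq2$ with $n$ punctures, uniformly in $g$ and $n$, up to a power of $\log g$. We also show that a logarithmic correction of arithmetic origin really occurs.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be an orientable surface of genus $g\geq2$ with $n\geq0$ punctures, and let $d_\cC$ be the distance in the $1$--skeleton of its curve complex. A mapping class $f$, which may permute the punctures, has {\em asymptotic translation length}
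\[
\ell_\cC(f)=\lim_{k\to\infty}\frac{d_\cC(c,f^k(c))}{k},
\]
where $c$ is any curve. By Masur and Minsky \cite{MM1}, the number
\[
L_{g,n}=\inf\{\ell_\cC(f)\mid f:S_{g,n}\to S_{g,n}\mbox{ is pseudo-Anosov}\}
\]
is positive.

The dependence of $\ell_\cC$ on the surface is what Gadre, Hironaka, Kent, and Leininger \cite{GHKL} use to bound the Lipschitz constant of the systole map from below. Gadre and Tsai \cite{GT} prove that $L_{g,0}$ has order $1/g^2$, and that $L_{g,n}$ is always at least a constant times $1/(g+n)^2$. Valdivia \cite{Val} proves that this bound is sharp on each rational ray in the $(g,n)$--plane, and that the order is $1/n$ for each fixed genus. His constants depend on the ray or the genus.

We treat all $g$ and $n$ at once. Throughout, $C$ denotes a universal constant that may change from line to line. Set
\[
\Phi(g,n)=\frac{g^2}{n+1}+gn .
\]

\begin{theorem}\label{T:main}
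For all $g\geq2$ and $n\geq0$ we have
\[
\frac1C\ \leq\ \Phi(g,n)\,L_{g,n}\ \leq\ C(\log g)^5 .
\]
Moreover:
\begin{enumerate}
\item $\Phi(g,n)L_{g,n}\leq C$ whenever $n\leq\sqrt g$;
\item $\Phi(g,n)L_{g,n}\leq C\gcd(g,n-j)$ for each $j\in\{0,1,2\}$;
\item $\Phi(g,n)L_{g,n}\geq(\log g)^{1/3}$ along a sequence with $g\to\infty$ and $n/g\to1$.
\end{enumerate}
\end{theorem}

\noindent This contains the results quoted above, and shows two things that they do not suggest. First, adding punctures initially makes $L_{g,n}$ {\em larger}: it climbs from order $g^{-2}$ to order $g^{-3/2}$ at $n=\lfloor\sqrt g\rfloor$ before it falls. Second, the order of $L_{g,n}$ is not determined by the sizes of $g$ and $n$. By (2) it is $1/\Phi$ for typical pairs, but by (3) it is larger for some pairs asymptotic to the diagonal. We do not determine the optimal power of the logarithm.

Part (3) comes from a description of all pseudo-Anosov maps with small translation length. Let $S^\circ$ be $S$ with the singularities of $f$ removed, and let $N=|\chi(S^\circ)|$. Let $M$ be the mapping torus of $f$ on $S^\circ$, let $\alpha\in H^1(M;\Z)$ be dual to the fiber, and let $\mathcal K$ be the closed fibered cone containing $\alpha$. For an integral class $\beta$ that is not a multiple of $\alpha$, put
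\[
I(\beta)=\big[\max\{t\mid\beta-t\alpha\in\mathcal K\},\ \min\{t\mid t\alpha-\beta\in\mathcal K\}\big].
\]
In the language of Fried's homology directions \cite{Fri}, this is the {\em rotation interval} of $f$ with respect to $\beta$. Let $\omega(f)$ be the least length of a rotation interval, with $\omega(f)=\infty$ if there is none.

\begin{theorem}\label{T:rotation}
Let $f$ be pseudo-Anosov, and let $\ell^*=\ell_\cC(f)\log^3\!\big(2+N^2\ell_\cC(f)\big)$.
\begin{enumerate}
\item If $\omega(f)\leq1/(48N)$, then $\ell_\cC(f)\leq6\,\omega(f)$.
\item If $\ell^*\leq1/(CN)$, then $\omega(f)\leq C\ell^*$. In particular, $f$ fixes a nonzero class in $H^1(S^\circ;\Z)$.
\end{enumerate}
\end{theorem}

\noindent The closest earlier work concerns the fibrations of one fixed $3$--manifold, with constants that depend on it. See Kin and Shin \cite{KS}, Baik, Shin, and Wu \cite{BSW}, and their joint paper \cite{BKSW}. See especially Strenner \cite{Str}, who uses veering triangulations and Frobenius numbers to study the arc complex.

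For the lower bounds we estimate a mixing number, as in \cite{GT,GHKL}, but on the graph dual to the veering triangulation. For the upper bounds we build surfaces from rings of tubes and punctures, all rotating at nearly the same speed.

\section{Mixing numbers.}

Fix a pseudo-Anosov $f:S\to S$. Let $Z$ be the set of punctures and singularities in the closed surface of genus $g$. The Euler--Poincar\'e formula gives
\[
2g-2+n\ \leq\ N=2g-2+|Z|\ \leq\ 6g-6+2n .
\]

\subsection{The veering triangulation.}
Give $S^\circ$ the flat metric in which the invariant foliations are horizontal and vertical. Let $\widehat S$ be the completion of its universal cover, and call the added points {\em singular}. The group $\pi_1M$ acts on $\widehat S$ by lifts of powers of $f$.

A {\em rectangle} in $\widehat S$ has horizontal and vertical sides, and no singular point in its interior. We write $Q\preceq Q'$ if $Q\cap Q'$ is a rectangle with the height of $Q$ and the width of $Q'$. We write $Q\prec Q'$ if, in addition, no side of $Q$ meets a parallel side of $Q'$. The relation $\preceq$ is transitive, and a chain with one strict step is strict. If $Q\prec Q'$, then each diagonal of $Q$ crosses each diagonal of $Q'$ at a nonsingular point.

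No horizontal or vertical segment joins two singular points, so a maximal rectangle $R$ has one singular point in the interior of each side. Let $\Omega(R)$ be the open quadrilateral that these four points span. We use the following properties of Agol's veering triangulation $\tau$ of $M$, in Gu\'eritaud's description \cite{Ago,Gue}; see also Section 2 of \cite{MT}.

\begin{itemize}
\item The tetrahedra of the universal cover $\widetilde\tau$ correspond equivariantly to the maximal rectangles. The bottom edge of $R$ joins the singular points on its vertical sides, and the top edge joins the other two. If a top face of $R$ is a bottom face of $R'$, then $R\preceq R'$.
\item The triangulation is layered. That is, there is a bi-infinite sequence of triangulations of $S^\circ$ by saddle connections, shifted by $f$. Each step replaces the two bottom faces of a tetrahedron by its two top faces, and $\tau$ is the quotient of the resulting stack.
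\end{itemize}

Let $\Gamma$ be the graph dual to $\tau$, directed upward. It is connected, with two edges entering and two leaving each vertex. Give each edge of $\Gamma$ a {\em weight}, equal to the number of triangles of one fixed layer that map to the dual face. The weights represent $\alpha$, they sum to $2N$, and every directed loop has positive weight. The size of $\Gamma$ is not bounded in terms of $N$, and will play no role.

Summing weights defines a height function on the tetrahedra of $\widetilde\tau$, with
\[
\hgt(\gamma R)=\hgt(R)+\alpha(\gamma)\qquad\mbox{for }\gamma\in\pi_1M.
\]
Following a generic point through the layers gives:
\begin{equation}\label{E:overlap}
\mbox{if $\Omega(R)$ meets $\Omega(R')$, then a directed path joins one of $R,R'$ to the other.}
\end{equation}

We write $[\Gamma]$ for the cycle that is the sum of all edges. A closed edge--path in $\Gamma$, directed or not, is {\em short} if it crosses each edge at most three times. Its weight is counted with signs, and lies in $[-6N,6N]$. Short loops generate $H_1(\Gamma)$, so their weights generate $\Z$.

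An edge $e$ of $\widetilde\tau$ is the diagonal of a rectangle $Q_e$. Extending $Q_e$ horizontally gives the tetrahedron $R^-(e)$ with top edge $e$. Extending it vertically gives the tetrahedron $R^+(e)$ with bottom edge $e$. The loop around $e$ consists of two directed paths from $R^-(e)$ to $R^+(e)$. Its image in $\Gamma$ is short, because a face has three edges. Therefore
\begin{equation}\label{E:edge}
0\leq\hgt(R^+(e))-\hgt(R^-(e))\leq3N .
\end{equation}

\subsection{Mixing and translation length.}
Call $r$ a {\em mixing number} if, for every integer $k\geq r$, there is a directed path of weight $k$ from any vertex of $\Gamma$ to any vertex. The passage from saddle connections to veering edges in the next proof is adapted from Minsky and Taylor \cite{MT}.

\begin{proposition}\label{P:mixing}
If $r$ is a mixing number, then $\ell_\cC(f)\geq1/(r+9N)$.
\end{proposition}

\begin{proof}
Every essential curve in $S$ has a flat geodesic representative made of saddle connections with endpoints in $Z$. Representatives of equal or disjoint curves never cross transversely outside $Z$. Indeed, in the completed universal cover of $S$, which is $\mathrm{CAT}(0)$, two such axes would cross exactly once and so would link. See \cite{DLR,MT}.

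Let $\sigma$ be a saddle connection in $\widehat S$ starting at $p$. Let $Q$ be the largest rectangle whose diagonal is an initial segment of $\sigma$. Its boundary contains a second singular point $q$, and $e=pq$ is an edge of $\widetilde\tau$. The rectangle $Q$ is a horizontal or a vertical extension of $Q_e$, so
\[
R^-(e)\preceq Q\preceq R^+(e).
\]
Let $e_1$ be the top edge of $R^+(e)$, let $e_2$ be the top edge of $R^+(e_1)$, and let $R_\sigma=R^+(e_2)$. Then
\[
Q\preceq R^+(e)\preceq Q_{e_1}\prec Q_{e_2}\preceq R_\sigma .
\]
Put $t(\sigma)=\hgt(R^-(e))$. By \eqref{E:edge}, $\hgt(R_\sigma)\leq t(\sigma)+9N$.

Let $\sigma'$ be another saddle connection, with associated $Q'$ and $e'$, and suppose that $t(\sigma')\geq t(\sigma)+r+9N$. Then a directed path runs from $R_\sigma$ to a translate $\gamma R^-(e')$ of height $t(\sigma')$. So $\alpha(\gamma)=0$, which means that $\gamma\in\pi_1S^\circ$. Since $Q\prec\gamma Q'$, the images of $\sigma$ and $\sigma'$ cross in $S^\circ$.

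Thus the values of $t$ on the saddle connections of two equal or disjoint curves differ by less than $r+9N$. A lift of $f^k$ shifts $t$ by $\pm k$, and the proposition follows.
\end{proof}

Let $W$ be the set of integers in $[0,16N]$ that are weights of nonnegative integral cycles on $\Gamma$.

\begin{lemma}\label{L:residues}
Let $a>0$ be the weight of a nonnegative integral cycle. Suppose that every residue modulo $a$ is a sum of at most $D$ elements of $W$, or that every residue is a sum of at most $D$ weights of short loops. Then
\[
1/\ell_\cC(f)\leq16ND+13N .
\]
\end{lemma}

\begin{proof}
We may take $D$ to be an integer. The second hypothesis implies the first: pad each sum with trivial loops to have exactly $D$ terms, and add $3[\Gamma]$ to each term.

Let $k\geq16ND+4N$. Join two given vertices by an embedded directed path, of weight $k_0\leq2N$. Then $k-k_0-2N$ is a sum of at most $D$ elements of $W$ and a nonnegative multiple of $a$. So it is the weight of a nonnegative cycle $z$. The cycle $z+[\Gamma]$ is positive on every edge, and by Euler's theorem it is traced by one directed loop through all vertices. Inserting this loop in the path gives weight $k$. Now apply Proposition \ref{P:mixing}.
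\end{proof}

\section{Lower bound on $L_{g,n}$.}

We repeatedly use the fact that each element of a cyclic group of order $m$ is a sum of fewer than $m$ elements of any given generating set.

\subsection{Cusps.}\label{S:cusps}
Each $f$--orbit in $Z$ determines a cusp torus $T$ of $M$. If the orbit has $s_T$ points, then $\alpha(H_1(T))=s_T\Z$. Let $\Gamma_T$ be the graph dual to the induced triangulation of $T$. It maps to $\Gamma$, from which it inherits directions and weights.

Together, the graphs $\Gamma_T$ cover each edge of $\Gamma$ exactly three times. So their total weights $w_T$ sum to $6N$, and embedded loops in $\Gamma_T$ are short. These loops generate $H_1(T)$. Every vertex of a tetrahedron lies on a top face, so every vertex of $\Gamma_T$ has an outgoing edge. Hence $\Gamma_T$ contains an embedded directed loop $z_T$. Its weight $a_T$ is a positive multiple of $s_T$, and $a_T\leq w_T$.

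\begin{lemma}\label{L:few}
If $n\geq1$, then $1/\ell_\cC(f)\leq CN(n+N/n)$.
\end{lemma}

\begin{proof}
Over the orbits of punctures we have $\sum s_T=n$ and $\sum a_T\leq6N$. So one of them has $a_T/s_T\leq6N/n$. Any residue modulo $s_T$ is a sum of at most $s_T$ weights of short loops. Any element of $s_T\Z/a_T\Z$ is a sum of at most $a_T/s_T$ weights of embedded loops in $\Gamma_T$. Apply Lemma \ref{L:residues} with $a=a_T$ and $D=n+6N/n$.
\end{proof}

\subsection{An orbit of small period.}
For large $n$ we use the Lefschetz formula on the closed surface, an idea of Tsai \cite{Tsa}. Bounds on the least period that are linear in $g$ are due to Chas \cite{Cha} and to Wu and Zhao \cite{WZ}. We include a proof of the case we need.

\begin{lemma}\label{L:many}
The graph $\Gamma$ has a directed loop of weight at most $32g$. Consequently $1/\ell_\cC(f)\leq CNg$.
\end{lemma}

\begin{proof}
We claim that, for some $k\leq16g$, the map $f^k$ fixes a point of $S^\circ$ or a horizontal prong at a point of $Z$. If not, all fixed points of these powers lie in $Z$ and have index $1$. Let $s_1\leq s_2\leq\cdots$ be the sizes of the orbits in $Z$. Let $P(t)=\det(1-tf_*)$, where $f_*$ acts on the first homology of the closed surface. The Lefschetz formula gives
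\[
P(t)\equiv(1-t)^2\prod_i(1-t^{s_i})^{-1}\pmod{t^{16g+1}} .
\]
The polynomial $P_j=P\prod_{i\leq j}(1-t^{s_i})$ has degree greater than $2$. So, as long as $\deg P_j\leq16g$, there is a further orbit and $s_{j+1}\leq\deg P_j$. Hence $s_1\leq2g$, $s_2\leq4g$, and $s_3\leq8g$.

Now $P_2/(1-t)^2$ is a polynomial of degree less than $8g$, and it is congruent to $\prod_{i\geq3}(1-t^{s_i})^{-1}$. This product has a positive coefficient at every multiple of $s_3$, and some such multiple lies in $[8g,16g]$. This contradiction proves the claim.

So some $\gamma\in\pi_1M$ with $0<\alpha(\gamma)\leq32g$ preserves a horizontal ray in $\widehat S$. No edge is horizontal, so an initial open segment of the ray lies in a triangle of a layer, and hence in some $\Omega(R)$. Then $\Omega(R)$ meets $\Omega(\gamma R)$, and \eqref{E:overlap} gives a directed loop of weight $\alpha(\gamma)$. Apply Lemma \ref{L:residues} with $a=D=\alpha(\gamma)$.
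\end{proof}

\begin{proposition}\label{P:lower}
For all $g\geq2$ and $n\geq0$ we have $1/L_{g,n}\leq C\,\Phi(g,n)$.
\end{proposition}

\begin{proof}
Use Lemma \ref{L:few} when $1\leq n\leq g$, and Lemma \ref{L:many} when $n=0$ or $n>g$.
\end{proof}

\section{Rotation intervals.}

Landry, Minsky, and Taylor \cite{LMT} prove that a class lies in $\mathcal K$ if and only if it is nonnegative on every closed positive transversal to $\tau$, that is, on every directed loop of $\Gamma$. So $I(\beta)$ is the convex hull of the ratios $\beta(z)/\alpha(z)$ over directed loops $z$. Its endpoints come from embedded loops, and so have denominators at most $2N$. They are distinct, because directed loops generate $H_1(M)$.

\subsection{From a short interval to a disjoint curve.}

\begin{lemma}\label{L:gap}
Let $I$ be a closed interval of length $\delta>0$ that contains a nonintegral rational number of denominator $m\leq1/(3\delta)$. Then $kI$ contains no integer for some positive integer $k\geq1/(3\delta)-m$.
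\end{lemma}

\begin{proof}
Call the rational number $x$. Among the $m$ integers $k$ in $[1/(3\delta)-m,\,1/(3\delta))$, there is one for which $kx$ is at distance at least $1/3$ from $\Z$. The interval $kI$ contains $kx$ and has length less than $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rotation}(1)]
Let $I(\beta)$ have length $\delta=\omega(f)$. Lemma \ref{L:gap} gives an integer $k\geq1/(3\delta)-2N\geq14N$ for which $kI(\beta)$ contains no integer. Then no directed loop has weight $k$.

Let $x$ be a based Eulerian circuit of $\Gamma$. It visits each vertex twice, and skipping the part between the two visits gives a directed loop of weight at most $2N$. These loops and $x$ generate $\pi_1\Gamma$. This group surjects onto the fundamental group $G$ of the hyperbolic mapping torus of $f:S\to S$. Since $G$ has trivial center, one of the loops, say $y$, does not commute with $x$ in $G$. Maximal abelian subgroups of $G$ are malnormal, and it follows that $[x,y]$ and $x[x,y]x^{-1}$ do not commute either.

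The loops $u_1=xxy$, $u_2=xyx$, and $u_3=yxx$ have a common weight $b\leq6N$. Lift them to paths starting at one tetrahedron $R_0$. Let $Y\subset S$ be the image of the union of the quadrilaterals $\Omega(R)$ along these paths. The set $Y$ is open and connected, and it carries
\[
u_2u_3^{-1}=[x,y]\qquad\mbox{and}\qquad u_1u_2^{-1}=x[x,y]x^{-1}.
\]
So $\pi_1Y$ has nonabelian image in $\pi_1S$.

Suppose that $Y$ meets $f^{k-b}(Y)$. Then $\Omega(R)$ meets $\Omega(\gamma R')$ for some $R$ and $R'$ on the lifted paths and some $\gamma$ with $\alpha(\gamma)=k-b$. As $k-b>b$, the path given by \eqref{E:overlap} runs from $R$ to $\gamma R'$. It extends to a directed path from $R_0$ to some $\gamma u_iR_0$. This projects to a directed loop of weight $k$, a contradiction.

Shrink $Y$ to a compact connected subsurface that still has nonabelian image. Let $c$ be a boundary curve of the component of $S-Y$ that contains $f^{k-b}(Y)$. Then $c$ is essential, nonperipheral, and disjoint from $f^{k-b}(c)$. Therefore
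\[
1/\ell_\cC(f)\geq k-b\geq\frac1{3\delta}-8N\geq\frac1{6\delta}.\qedhere
\]
\end{proof}

\subsection{From small translation length to a short interval.}
Part (2) of Theorem \ref{T:rotation} follows from the next proposition, which gives a rotation interval of length at most $2\eta/N$. The reduction to logarithmic dimension by means of distinct subset sums is a standard device in additive combinatorics.

\begin{proposition}\label{P:class}
Suppose that $\ell^*\leq1/(CN)$. Then there are an integral class $\beta$ that is not a multiple of $\alpha$, a real number $\xi$, and a number $\eta\leq CN\ell^*$ such that $\theta=\xi\alpha-\beta$ satisfies
\[
|\theta(z)|\leq\eta\ \mbox{ for short loops }z,\qquad
|\theta(z)|\leq\eta\,\alpha(z)/N\ \mbox{ for directed loops }z .
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell_\cC(f)$. The set $W$ generates $\Z/2N$. Choose a maximal family $x_1,\ldots,x_k\in W$ whose $2^k$ subset sums are distinct modulo $2N$. By maximality, every element of $W$ is congruent to a combination of the $x_i$ with coefficients in $\{0,\pm1\}$. So the map $\Z^k\to\Z/2N$ given by the $x_i$ is onto. Let $\mathcal L$ be its kernel, and let $\mu$ be the Euclidean covering radius of $\mathcal L$.

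Every coset of $\mathcal L$ meets $[0,2\mu]^k$. Lemma \ref{L:residues}, with $a=2N$, gives $1/\ell\leq32Nk\mu+13N$. We may assume that $\ell\leq1/(26N)$, and then
\[
\mu\geq1/(64Nk\ell).
\]
On the other hand, $\mathcal L$ has no nonzero vector in $\{0,\pm1\}^k$. So its successive minima in the supremum norm are all at least $2$. Their product is at most $2N$, by Minkowski's second theorem. The largest is thus at most $2^{2-k}N$, and $\mu\leq k^{3/2}2^{1-k}N$. Comparing the two bounds gives $2^k\leq128k^{5/2}N^2\ell$. Hence
\[
k\leq C\log(2+N^2\ell).
\]

Banaszczyk's transference theorem \cite{Ban} provides a nonzero vector of the dual lattice of Euclidean length at most $k/(2\mu)$. The absolute values of its coordinates sum to at most
\[
\eta=32k^{5/2}N\ell\leq CN\ell^*,
\]
and we may assume that $\eta<1/4$. This vector defines a nontrivial homomorphism $\Z/2N\to\R/\Z$, which is multiplication by some $\xi$. Thus $\xi\notin\Z$, $2N\xi\in\Z$, and $\xi x$ is within $\eta$ of an integer for every $x\in W$.

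Fix a spanning tree of $\Gamma$. For each fundamental cycle $z$, the weight of $z+[\Gamma]$ lies in $W$. So there is a number $\theta(z)\in[-\eta,\eta]$ congruent to $\xi\alpha(z)$ modulo $1$. Extend $\theta$ linearly to $H_1(\Gamma)$.

Consider a loop that is short, or is directed and of weight at most $2N$. Close up its initial segments through the tree to get cycles $z_0=0,z_1,z_2,\ldots$. Each $z_m+4[\Gamma]$ is nonnegative and has weight at most $16N$. So $\theta(z_m)$ is within $\eta$ of an integer. Consecutive values of $\theta(z_m)$ differ by at most $\eta$, so that integer is always $0$. Hence $|\theta|\leq\eta$ on the loop.

The loop around an edge of $\tau$ is short and has weight zero, so $\theta$ vanishes on it. Thus $\theta$ descends to $H_1(M)$, and $\beta=\xi\alpha-\theta$ is integral. In the same way, an Eulerian circuit shows that $\theta([\Gamma])=0$. Also $\theta\neq0$, since $\xi\alpha$ is not integral. So neither $\theta$ nor $\beta$ is a multiple of $\alpha$.

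Finally, let $z$ be an embedded directed loop of weight $a$. Traversing it $\lfloor2N/a\rfloor\geq N/a$ times shows that $|\theta(z)|\leq\eta a/N$. Every directed loop is a sum of embedded ones.
\end{proof}

\subsection{An arithmetic obstruction.}

\begin{proposition}\label{P:arithmetic}
In the situation of Proposition \ref{P:class}, suppose that $14N\eta+1\leq J<n$. Then there are integers $0\leq i,j\leq J$ with
\[
\gcd(2g-2+i,\ n-j)\leq J .
\]
\end{proposition}

\begin{proof}
Consider the integer--valued form
\[
\langle y,z\rangle=\alpha(y)\beta(z)-\beta(y)\alpha(z)=\theta(y)\alpha(z)-\alpha(y)\theta(z)
\]
on $H_1(M)$. Say that a cusp $T$ is {\em winding} if this form is nonzero on $H_1(T)$. In that case it is nonzero on two embedded loops of $\Gamma_T$. Its value there is a multiple of $s_T$, so $s_T\leq2w_T\eta$. The winding cusps therefore account for $i\leq12N\eta$ points of $Z$. Let $j\leq i$ be the number of punctures among them.

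In each of the other cusps choose a class $l_T$ with $\alpha(l_T)=s_T$. Since $\langle l_T,z_T\rangle=0$ for the directed loop $z_T$ of Section \ref{S:cusps}, we have $|\theta(l_T)|\leq\eta s_T/N$. Let $v$ be the sum of those $l_T$ that come from punctures, and let $u=[\Gamma]-2\sum l_T$, summing over all of them. Then
\[
\alpha(u)=2(2g-2+i),\qquad\alpha(v)=n-j,\qquad|\theta(u)|\leq3\eta,\qquad|\theta(v)|\leq\eta .
\]
So $|\langle u,v\rangle|\leq5N\eta$. This integer is a multiple of $\gcd(2g-2+i,n-j)$, and we are done unless it is zero.

If it is zero, the images of $u$ and $v$ under $(\alpha,\beta)$ are integer multiples $u_0e$ and $v_0e$ of one vector $e\in\Z^2$. Here $v_0e\neq0$, because $n>j$. As $\alpha$ and $\beta$ are independent, some short loop $y$ has $\langle v,y\rangle\neq0$. This is a multiple of $v_0$, so $|v_0|\leq7N\eta$. The relation
\[
2v_0(2g-2+i)=u_0(n-j)
\]
shows that $\gcd(2g-1+i,n-j)$ divides $2v_0$. So the pair $(i+1,j)$ works.
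\end{proof}

\section{Upper bound on $L_{g,n}$.}

\subsection{Rotating rings.}
Give the sphere a longitude $x\in\R/\Z$ and a latitude $y\in[-1,1]$. A {\em block of period $s$} is a copy of $\Z/s\times S^2$ with a homeomorphism
\[
\rho(i,x,y)=(i+1,\ x+r(y),\ y).
\]
To specify $r$, choose latitudes $-1<y_1<\cdots<y_b<1$ and a rational {\em slope} for each. The denominator of each slope must be a multiple of $s$, and at least $2s$. Let $r$ equal the slope near each $y_k$, interpolate linearly in between, and keep $r$ constant beyond $y_1$ and $y_b$. The orbit of the {\em base point} $(0,0,y_k)$ is a {\em ring}. Its size is the denominator of its slope.

Take finitely many blocks, each having at least two different slopes. Declare some of the rings to be punctures. Group the others into pairs of equal slope, and join the two rings of each pair by thin tubes. Do this equivariantly, respecting orientations, and with base point joined to base point. We may also puncture any $\rho$--invariant set of poles. Assume that the result is a connected surface $S_{g,n}$ with $g\geq2$. The map $\rho$ extends over the tubes, and
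\[
g=\#\{\mbox{tubes}\}-\#\{\mbox{spheres}\}+1 .
\]

\begin{proposition}\label{P:rings}
Suppose that the slopes lie in an interval $I$ of length $\delta$, and that one of them has denominator at most $1/(6\delta)$. Then $L_{g,n}\leq6\delta$.
\end{proposition}

Join consecutive base points in each block by meridian arcs. Let $Y$ be a thin regular neighborhood of these arcs together with the tubes and punctures at the base points. It is a connected, essential, proper subsurface with $\chi(Y)\leq-2$. A multicurve {\em cuts} a subsurface if it cannot be isotoped off it.

\begin{lemma}\label{L:fill}
Every essential curve cuts $\rho^k(Y)$ for some $k$.
\end{lemma}

\begin{proof}
Suppose that $c$ cuts no translate of $Y$. The waist of every tube is a nonperipheral curve in some translate. So $c$ is disjoint from the waists, and is not one of them. It is therefore an essential curve in one of the spheres, marked at its ring points and punctured poles. There it misses every translate of the meridian arcs.

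Suppose that two consecutive rings have different slopes. Some power of $\rho$ is a multitwist that twists nontrivially about the circle of latitude between them. Since $c$ misses all images of the arc crossing this circle, it misses the circle. There is at least one such circle. Together these circles cut the sphere into annuli and two disks, in each of which all rings have the same slope. The translated arcs cut each of these pieces into disks containing no marked point except perhaps one pole. So $c$ is inessential, a contradiction.
\end{proof}

The next lemma is in the spirit of Fathi \cite{Fat}. Its proof is a ping-pong argument with subsurface projections, as in \cite{CLM}. We need two facts, valid for a constant $B$ depending only on the surface.
\begin{itemize}
\item If $Y$ and $Y'$ overlap, $c$ cuts $Y$, and $d_Y(c,\partial Y')\geq B$, then $c$ cuts $Y'$ and $d_{Y'}(c,\partial Y)<B$. This is Behrstock's inequality \cite{Beh}.
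\item Two given multicurves have projection distance at least $B$ in only finitely many subsurfaces. This follows from Lemma 6.2 of \cite{MM2}.
\end{itemize}

\begin{lemma}\label{L:pA}
Let $\psi$ be supported on $Y$ and pseudo-Anosov there. Then $f=\psi^p\rho$ is pseudo-Anosov for all large $p$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:fill} to $\partial Y$. It shows that there is a least $q>0$ for which $\rho^q(Y)$ cannot be isotoped off $Y$, and that $\rho^q(Y)\neq Y$. Being homeomorphic, these two subsurfaces are not nested, so they overlap.

Let $Y_j=f^{jq}(Y)$. By the choice of $q$, we have $Y_1=\psi^p\rho^q(Y)$ and $Y_{-1}=\rho^{-q}(Y)$. So consecutive $Y_j$ overlap, and $d_Y(\partial Y_{-1},\partial Y_1)\geq4B$ for large $p$. By Behrstock's inequality and induction, $\partial Y$ cuts $Y_j$ and
\[
d_{Y_j}(\partial Y,\partial Y_{j-1})<B\qquad\mbox{for all }j\geq1 .
\]
The symmetric statement holds for $j\leq-1$. In particular the $Y_j$ are distinct, and $f$ has infinite order.

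Suppose that $f$ preserves a multicurve $c$. If $c$ does not cut $Y$, then $\rho$ preserves $c$, contradicting Lemma \ref{L:fill}. So $c$ cuts $Y$, and by symmetry we may assume that $d_Y(c,\partial Y_{-1})\geq2B$. Invariance gives $d_{Y_j}(c,\partial Y_{j-1})\geq2B$. Hence $d_{Y_j}(c,\partial Y)\geq B$ for all $j\geq1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:rings}]
By Lemma \ref{L:gap}, there is a $k\geq1/(6\delta)$ for which $kI$ contains no integer. Assign to every point of a tube the common longitude of the two ring points that it joins. Make the tubes and $Y$ so thin that all longitudes in $Y$ are within $\epsilon$ of $0$. Let $f$ be given by Lemma \ref{L:pA}.

The map $\rho$ changes longitudes by elements of $I$, and $\psi^p$ changes them by at most $2\epsilon$. So the longitudes in $f^k(Y)$ lie within $(2k+1)\epsilon$ of $kI$, modulo $1$. For small $\epsilon$, the subsurfaces $Y$ and $f^k(Y)$ are disjoint. Hence $\ell_\cC(f)\leq1/k\leq6\delta$.
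\end{proof}

\subsection{Few punctures.}

\begin{proposition}\label{P:upper few}
If $n\leq\sqrt g$, then $L_{g,n}\leq C(n+1)/g^2$.
\end{proposition}

\begin{proof}
We may assume that $g$ is large. Let $s=\max(n,1)$, let $m=s\lfloor g/(3s)\rfloor$, and let $m'=g-2m$. Then $m\leq m'<m+3s$ and $m\geq18s$.

Take one block of period $1$ and one of period $s$. Join them by two pairs of rings, of slopes $1/m$ and $1/(m+s)$. Join the first block to itself by a pair of slope $1/m'$. The genus is $m+(m+s)+m'-s=g$. If $n>0$, puncture the $n$ north poles of the second block. Now apply Proposition \ref{P:rings} with $\delta=3s/m^2$.
\end{proof}

\subsection{Many punctures.}

\begin{lemma}\label{L:two}
Let $m_1\geq2$ and $m_2\geq6d$, where $d=\gcd(m_1,m_2)$. Suppose that
\[
g=a_1m_1+a_2m_2-k,\qquad n=b_1m_1+b_2m_2+j
\]
for nonnegative integers with $j\leq2k+2$ and $a_1\geq\max(k,1)$. Suppose also that $a_2\geq\max(k,1)$ or $b_2\geq k+1$. Then
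\[
L_{g,n}\leq\frac{6d}{m_1m_2}.
\]
\end{lemma}

\begin{proof}
Choose integers with $l_1m_2-l_2m_1=d$ and $l_1$ prime to $m_1$. This is possible because units modulo $m_1/d$ lift to units modulo $m_1$. The slopes $l_1/m_1$ and $l_2/m_2$ differ by $\delta=d/(m_1m_2)\leq1/(6m_1)$, so neither is an integer. A {\em family of type $i$} will be a set of $m_i$ tubes, or of $m_i$ punctures, of slope $l_i/m_i$. If this fraction is not reduced, a family uses several rings.

Arrange $k+1$ blocks of period $1$ in a row, and join consecutive ones by families of tubes of type $1$. Either do the same with type $2$, or put a family of punctures of type $2$ on every block. Place further families on the first block until there are $a_i$ families of tubes and $b_i$ families of punctures of type $i$. Puncture $j$ poles. The surface is $S_{g,n}$, every block has both slopes, and Proposition \ref{P:rings} applies.
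\end{proof}

Taking $k=0$, $m_1=g$, and $m_2=n-j$, we obtain for $j\in\{0,1,2\}$ that
\begin{equation}\label{E:gcd}
L_{g,n}\leq\frac{6\gcd(g,n-j)}{g(n-j)}\qquad\mbox{if }n-j\geq6\gcd(g,n-j).
\end{equation}
When these divisors are all large, we use more blocks.

\begin{proposition}\label{P:upper many}
If $n>\sqrt g$, then $L_{g,n}\leq C(\log g)^5/(gn)$.
\end{proposition}

\begin{proof}
For bounded $g$, the estimate \eqref{E:gcd} covers all but finitely many pairs. So assume that $g$ is large, and let $K=\lceil\log g\rceil$. We use two elementary facts.
\begin{itemize}
\item If $1\leq m\leq g$, then among any $K$ consecutive integers there is one whose greatest common divisor with $m$ is at most $3K$. Indeed, the product of these $K$ divisors divides $m\,(K-1)!$, as one checks a prime at a time.
\item For integers $A,t\geq2$ there is a prime that does not divide $A$ and lies in $(t,\,C(t+\log A)]$. This follows from Chebyshev's estimates.
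\end{itemize}
In each of three cases we apply Lemma \ref{L:two} with $d\leq3K$.

\smallskip\noindent{\em Case 1: $n\leq g/K^2$.}
Choose $1\leq k\leq K$ with $\gcd(n,g+k)\leq3K$. Choose a prime $q\nmid n$ with $K<q\leq CK$. Let $m_1=n$, and let $m_2$ be the largest integer at most $g/(2q)$ with $qm_2\equiv g+k$ modulo $n$. Then $m_2\geq g/(4q)$, and
\[
g=a_1m_1+qm_2-k\qquad\mbox{with }a_1\geq g/(2n)\geq k.
\]
So $L_{g,n}\leq CK^2/(gn)$.

\smallskip
For the other two cases, choose a prime $p$ with $10K^2<p\leq CK^2$ that divides none of $g+1,\ldots,g+2K$. Write $g=pm-k$ with $1\leq k\leq p$. Then $k>2K$ and $g/p\leq m\leq2g/p$. Choose also a prime $q\nmid m$ with $p<q\leq Cp$.

\smallskip\noindent{\em Case 2: $g/K^2<n<4qm$.}
Here $m\leq n\leq Cg$. Choose $b\geq0$ with $m\leq n-bm<2m$. Among the $K$ largest integers $m_2$ with $3m_2\leq n-bm$, choose one with $\gcd(m,m_2)\leq3K$. Let $m_1=m-m_2$. Both $m_1$ and $m_2$ are at least $m/4$, and
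\[
g=pm_1+pm_2-k,\qquad n=bm_1+(b+3)m_2+j
\]
with $0\leq j<3K$. So $L_{g,n}\leq CKp^2/g^2\leq CK^5/(gn)$.

\smallskip\noindent{\em Case 3: $n\geq4qm$.}
Choose $0\leq j<K$ with $\gcd(m,n-j)\leq3K$. Let $m_1=m$, and let $m_2$ be the largest integer at most $(n-j)/q$ with $qm_2\equiv n-j$ modulo $m$. Then $m_2\geq n/(2q)$, and
\[
g=pm_1-k,\qquad n=b_1m_1+qm_2+j
\]
with $b_1\geq0$ and $q\geq k+1$. So $L_{g,n}\leq CKpq/(gn)\leq CK^5/(gn)$.
\end{proof}

\subsection{The main theorem.}

\begin{proof}[Proof of Theorem \ref{T:main}]
The lower bound is Proposition \ref{P:lower}. We have $\Phi\leq3g^2/(n+1)$ when $n\leq\sqrt g$, and $\Phi\leq2gn$ otherwise. So Propositions \ref{P:upper few} and \ref{P:upper many} give the upper bound and (1).

For (2), we may assume that $n>\sqrt g$. If \eqref{E:gcd} does not apply, then $\gcd(g,n-j)>(\sqrt g-2)/6$, and the general upper bound suffices.

For (3), we use the classical construction of a large square of lattice points that are invisible from the origin. Let $J$ be a large integer. Label the first $(J+1)^2$ primes greater than $J$ as $p_{ij}$, where $0\leq i,j\leq J$, and let $P$ be their product. By the Chinese remainder theorem, there are $g\in[JP,(J+1)P)$ and $n\in[g,g+P)$ such that $p_{ij}$ divides both $2g-2+i$ and $n-j$ for all $i$ and $j$. Then $\log g\leq CJ^2\log J$, and $n/g\to1$ as $J\to\infty$.

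Suppose that a pseudo-Anosov map of $S_{g,n}$ has $\ell_\cC(f)\leq(\log g)^{1/3}/g^2$. As $N\leq10g$, Proposition \ref{P:class} applies for large $J$, and gives
\[
14N\eta+1\leq C(\log g)^{1/3}(\log\log g)^3\leq J .
\]
Proposition \ref{P:arithmetic} then contradicts the choice of $g$ and $n$. So $L_{g,n}\geq(\log g)^{1/3}/g^2$. Since $\Phi(g,n)\geq g^2$, this proves (3).
\end{proof}

\end{document}
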